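\documentclass{amsart}
\usepackage{amssymb,amsmath,eucal}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{\sf supp}
\DeclareMathOperator{\spec}{\sf Spec}
\DeclareMathOperator{\Max}{\sf Max}
\DeclareMathOperator{\Proj}{\sf Proj}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\perf}{\cc D_{\rm per}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lp}{{}^\perp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
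\newtheorem*{defs}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Reconstructing projective varieties from lattices of t-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a projective variety $X$, let $L(X)$ be the set of compactly
generated t-structures on its derived category, ordered by inclusion. It
is shown that a normal Gorenstein complex projective variety of dimension
at least two with ample or anti-ample canonical bundle is determined, as a
scheme, by the abstract ordered set $L(X)$. If the canonical or
anticanonical bundle is only big, the variety is determined birationally.
The dimension of every smooth complex projective variety is also
recovered. These results come from a theorem on proper triangulated
categories: the vanishing of all morphisms from one object to the shifts
of another is equivalent to a modular law in the lattice of t-structures.
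\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a scheme is replaced by a category of sheaves, one wants to know how
much of the category is needed to get the scheme back. Gabriel~\cite{Ga}
used the abelian category $\Qcoh X$. Balmer~\cite{Bal}, building on
Thomason~\cite{T}, used the category $\perf(X)$ of perfect complexes with
its tensor product. Bondal and Orlov~\cite{BO} showed that the tensor
product can be forgotten if $X$ is smooth and projective with ample or
anti-ample canonical bundle, and Ballard~\cite{Ball} extended this to
Gorenstein varieties.

Buan--Krause--Solberg~\cite{BKS} and Garkusha--Prest~\cite{GP} put
lattices at the centre of the subject. In~\cite{GP} the spaces $\spec R$
and $\Proj A$ are obtained from the lattices of torsion classes of finite
type in $\Mod R$ and of tensor torsion classes of finite type in $\QGr A$.
The category still enters twice. Its tensor product selects the lattice,
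and its endomorphism rings supply the structure sheaf. Lattices of thick
subcategories without a tensor product have since been studied by
Gratz--Stevenson~\cite{GS}, Krause~\cite{Kr} and Matsui~\cite{Ma}, and
they lead to new proofs of the Bondal--Orlov theorem~\cite{HO,Ma,IM}.
These proofs also return to the category, both for the Serre functor and
for the structure sheaf.

In this paper we reconstruct varieties from an ordered set alone. Let
$L(X)$ be the lattice of \emph{all} compactly generated t-structures on
$\cc D(\Qcoh X)$, ordered by inclusion of aisles. We do not remember the
morphisms, the shift, the tensor product, the Serre functor or the ground
field. This lattice combines the two that are compared in~\cite{GP}. For
$X=\spec R$ its elements correspond to decreasing sequences of Thomason
subsets~\cite{AJS2,Hr}. The torsion classes of finite type then form the
interval between the standard t-structure and its shift, and the thick
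subcategories are the constant sequences. For projective $X$ the lattice
is much larger, and no classification of its elements is known in general.
Ordered sets of t-structures have been considered, with other aims,
in~\cite{Bo,GZ}.

Our first result needs no commutativity. Let $\cc T$ be a compactly
generated triangulated category over a field, with subcategory of compact
objects $\cc D$. Call $\cc D$ \emph{proper} if
$\Hom^*(A,B)=\bigoplus_{i}\Hom(A,B[i])$ is finite dimensional for all
$A,B\in\cc D$. We identify a compactly generated t-structure with the
class of compact objects in its aisle, and write $L(\cc D)$ for the
lattice of these classes.

\begin{theo}[Orthogonality]
Let $\cc D$ be proper. For $a,b\in L(\cc D)$ the following are equivalent:
\begin{enumerate}
\item $\Hom^*(B,A)=0$ for all $A\in a$ and $B\in b$;
\item $(c\vee b)\wedge(a\vee b')=c$ for all $b',c\in L(\cc D)$ with
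$b'\leq b$ and $b'\leq c\leq a\vee b'$.
\end{enumerate}
\end{theo}

Thus orthogonal complements and semiorthogonal decompositions can be read
off from the order. This allows us to define the \emph{points} of the
lattice, and a topological space $\Max L(\cc D)$, in order-theoretic
terms.

\begin{theo}
Let $Y$ be a connected Gorenstein projective scheme over a field, with
ample or anti-ample canonical bundle. Then $\Max L(Y)$ is homeomorphic to
the space of closed points of $Y$. For any projective scheme $X$ over any
field, an isomorphism $L(X)\cong L(Y)$ induces a homeomorphism between $X$
and $Y$.
\end{theo}

Koll\'ar--Lieblich--Olsson--Sawin~\cite{KLOS} and
Castle--O'Gorman~\cite{CO} have shown how to pass from the Zariski
topology to the scheme. With their theorems we obtain a Bondal--Orlov
theorem for ordered sets.

\begin{theo}[Reconstruction]
Let $X$ and $Y$ be normal complex projective varieties, with $Y$
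Gorenstein of dimension at least two. Suppose that the ordered sets $L(X)$
and $L(Y)$ are isomorphic.
\begin{enumerate}
\item If $\omega_Y$ or $\omega_Y^{-1}$ is ample, then $X$ and $Y$ are
isomorphic schemes.
\item If $\omega_Y$ or $\omega_Y^{-1}$ is big, then $X$ and $Y$ have
isomorphic dense open subschemes.
\end{enumerate}
\end{theo}

This covers all smooth Fano varieties and all smooth varieties of general
type of dimension at least two. Derived equivalent varieties have
isomorphic lattices, so some hypothesis on $\omega_Y$ is necessary
(Remark~\ref{sharp}). Our last result needs no such hypothesis.

\begin{theo}[Dimension]
Smooth complex projective varieties with isomorphic lattices $L(X)\cong
L(Y)$ have the same dimension.
\end{theo}

\section{Orthogonality and the modular law}

In this section $k$ is a field, $\cc T$ is a compactly generated
$k$-linear triangulated category, and its subcategory $\cc D$ of compact
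objects is proper. The facts about t-structures that we use are collected
in the Appendix.

\begin{defs}
A \emph{preaisle} is a full additive subcategory of $\cc D$ which is
closed under extensions, direct summands and the shift $[1]$. We write
$\gen{E_1,\ldots,E_r}$ for the smallest preaisle containing the objects
$E_1,\ldots,E_r$.
\end{defs}

The preaisles form a complete lattice, whose compact elements are the
preaisles $\gen E$. By Proposition~\ref{factor} this is the lattice
$L(\cc D)$ of the Introduction. We shall often use the following
observation: for every $N\in\cc T$, the objects $F\in\cc D$ with
$\Hom(F[m],N)=0$ for all $m\geq0$ form a preaisle.

We have to show that a non-zero morphism always leaves a trace in the
lattice. The cone of the given morphism need not do so, since it may
generate the target. So we construct a better morphism. The auxiliary
object $S$ below is a brick, as in the labelling of lattices of torsion
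classes in~\cite{DIRRT}, but it need not be compact.

\begin{prop}\label{key}
Let $A,B\in\cc D$ satisfy $\Hom(B,A)\neq0$ and $\Hom(B,A[m])=0$ for all
$m>0$. Then there are an integer $i\geq0$ and a triangle
   $$B[i]\longrightarrow W\longrightarrow C\longrightarrow B[i+1]$$
in $\cc D$ such that $W\in\gen{A,B[i+1]}$ and $W\notin\gen{C,B[i+1]}$.
\end{prop}

\begin{proof}
\emph{Step 1: a test object.} By Brown representability there is
$N\in\cc T$ with $\Hom(-,N)\cong\Hom(B,-)^\vee$, where $(-)^\vee$ denotes
the $k$-dual. Choose $j\geq1$ such that $\Hom(B,B[m])=0$ for all $m\geq
j$, and put $u=\gen{A,B[j]}$. We work with the t-structure generated by
$u$. Let $\cc H$ be its heart and $H\colon\cc T\to\cc H$ its cohomological
functor.

We have $\Hom(A[m],N)=0$ for $m\geq1$ and $\Hom(B[m],N)=0$ for $m\geq j$.
Hence $\Hom(u[1],N)=0$, that is, $N\in\cc T^{\geq0}$. Put
$N_0=H(N)=\tau^{\leq0}N$. If $S$ is a subobject of $N_0$ in $\cc H$ and
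$M\in\cc T^{\leq0}$, then
\begin{equation}\label{emb}
   \Hom(M,S)\subseteq\Hom(M,N_0)=\Hom(M,N)\cong\Hom(B,M)^\vee.
\end{equation}
In particular $\Hom(H(A),N_0)$ is non-zero and finite dimensional.

Consider the non-zero subobjects $S\subseteq N_0$ which are quotients of
$H(A)$. For each of them $\Hom(S,N_0)$ is finite dimensional, and we
choose $S$ so that this dimension is minimal. Every non-zero morphism
$S\to N_0$ is then a monomorphism. Otherwise its image $S'$ would be
another subobject of the same kind, and $\Hom(S',N_0)$ would be a subspace
of $\Hom(S,N_0)$ not containing the inclusion of $S$. It follows that
$\End(S)$ is a finite dimensional algebra without zero divisors. So
$\End(S)$ is a division algebra.

Taking $M=S$ in \eqref{emb} shows that $\Hom(B,S)\neq0$. Taking $M=B[m]$
shows that $\Hom(B[m],S)=0$ for $m\geq j$. Thus there is a largest integer
$i$ for which there is a non-zero morphism
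   $$g\colon B[i]\longrightarrow S,$$
and $0\leq i<j$.

\emph{Step 2: a compact approximation of $S$.} Since $S\in\cc T^{\leq0}$,
Proposition~\ref{factor} gives a factorization
   $$g\colon B[i]\xrightarrow{\ g'\ }W\xrightarrow{\ p\ }S,\qquad W\in u.$$
After adding a copy of $A$ to $W$, we may assume that $H(p)$ is an
epimorphism. The space $\Hom(W,S)$ is finite dimensional by \eqref{emb}.
Among all factorizations with $W\in u$ and $H(p)$ an epimorphism, choose
one for which this dimension is minimal. We claim that
\begin{equation}\label{cyclic}
   \Hom(W,S)=\End(S)\circ p.
\end{equation}

Complete $p$ to a triangle $K\xrightarrow{v}W\xrightarrow{p}S\to K[1]$.
Then $K\in\cc T^{\leq0}$, because $H(p)$ is an epimorphism. Suppose that
$f\colon W\to S$ does not factor through $p$. Then $fv\neq0$, so by
Lemma~\ref{lift} there are $F\in u$ and $t\colon F\to K$ with $fvt\neq0$.
The cone $W'$ of $vt\colon F\to W$ belongs to $u$. As $pvt=0$, the
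morphism $p$ factors through $W'$, which gives another factorization of
$g$ of the required kind. In the exact sequence
   $$0=\Hom(F[1],S)\to\Hom(W',S)\to\Hom(W,S)\to\Hom(F,S)$$
the last map does not kill $f$. This contradicts minimality and proves
\eqref{cyclic}.

\emph{Step 3: the triangle.} Let $C$ be the cone of $g'$. For $m\geq0$
there is an exact sequence
   $$\Hom(B[i+m+1],S)\to\Hom(C[m],S)\to\Hom(W[m],S)\to\Hom(B[i+m],S).$$
The first term vanishes by the choice of $i$. If $m>0$, the third term
vanishes because $S\in\cc H$. If $m=0$, the last map is injective: by
\eqref{cyclic} it has the form $ep\mapsto eg$ with $e\in\End(S)$, and a
non-zero $e$ is invertible. Hence $\Hom(C[m],S)=0$ for all $m\geq0$.

It follows that no object of $\gen{C,B[i+1]}$ has a non-zero morphism to
$S$. But $p\neq0$, so $W\notin\gen{C,B[i+1]}$. Finally, $W\in
u\subseteq\gen{A,B[i+1]}$, because $j\geq i+1$.
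\end{proof}

\begin{thm}[Orthogonality]\label{orth}
For $a,b\in L(\cc D)$ the following are equivalent:
\begin{enumerate}
\item $\Hom^*(B,A)=0$ for all $A\in a$ and $B\in b$;
\item $(c\vee b)\wedge(a\vee b')=c$ for all $b',c\in L(\cc D)$ with
$b'\leq b$ and $b'\leq c\leq a\vee b'$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Bousfield localization with respect to the
localizing subcategory generated by $b$ gives exact endofunctors
$\gamma,\lambda$ of $\cc T$ and triangles
   $$\gamma F\to F\to\lambda F\to\gamma F[1].$$
For $B\in b$ we have $\gamma B\cong B$ and $\lambda B=0$. For $A\in a$ we
have $\gamma A=0$ by (1).

Let $b'$ and $c$ be as in (2). The objects $F\in\cc D$ with $\gamma F\in
b'$ form a preaisle containing $a$ and $b'$. Hence $\gamma F\in
b'\subseteq c$ for all $F\in a\vee b'$. For $F\in c$ the triangle now
shows that $\lambda F\in c$. So the preaisle of objects $F\in\cc D$ with
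$\lambda F\in c$ contains both $c$ and $b$. If $F$ lies in $(c\vee
b)\wedge(a\vee b')$, then $\gamma F$ and $\lambda F$ therefore lie in $c$,
and so does $F$. The opposite inclusion is clear.

(2)$\Rightarrow$(1). Suppose that $\Hom^*(B,A)\neq0$ with $A\in a$ and
$B\in b$. Replacing one of $A$ and $B$ by a positive shift if necessary,
we may assume the hypothesis of Proposition~\ref{key}. With $i,W,C$ as
there, put
   $$b'=\gen{B[i+1]},\qquad c=\gen{C,B[i+1]}.$$
Then $b'\leq b$ and $W\in a\vee b'$. The triangle shows that $C\in a\vee
b'$, so $b'\leq c\leq a\vee b'$. It also shows that $W\in c\vee b$. Since
$W\notin c$, condition (2) fails.
\end{proof}

For $u\in L(\cc D)$ consider the thick subcategories
   $$u^\perp=\{F\in\cc D\mid\Hom^*(u,F)=0\},\qquad
     \lp u=\{F\in\cc D\mid\Hom^*(F,u)=0\}.$$

\begin{cor}\label{perp}
Let $\cc D$ and $\cc D'$ be proper, possibly over different fields, and
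let $\phi\colon L(\cc D)\to L(\cc D')$ be an isomorphism of ordered sets.
Then
   $$\phi(u^\perp)=\phi(u)^\perp\quad\text{and}\quad\phi(\lp u)=\lp\phi(u)$$
for every $u$. Moreover, $\phi$ carries semiorthogonal decompositions to
semiorthogonal decompositions.
\end{cor}

\begin{proof}
By Theorem~\ref{orth}, both $\phi$ and $\phi^{-1}$ preserve the relation
$\Hom^*(b,a)=0$. Now $u^\perp$ is the largest preaisle $a$ with
$\Hom^*(u,a)=0$, and similarly for $\lp u$. A semiorthogonal decomposition
is a pair $(a,b)$ with $a=b^\perp$, $b=\lp a$ and $a\vee b=\cc D$.
\end{proof}

\section{The points of a lattice}

\begin{defs}
A non-zero element $p\in L(\cc D)$ is a \emph{point} if
\begin{enumerate}
\item[(P1)] $p^\perp=\lp p$ and $p=\lp(p^\perp)$;
\item[(P2)] $u^\perp=p^\perp$ for every non-zero $u\leq p$.
\end{enumerate}
We denote the set of points by $\Max L(\cc D)$. It is given the coarsest
topology in which the set $\{p\mid c\not\leq p^\perp\}$ is closed for
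every compact element $c$ of the lattice.
\end{defs}

By Corollary~\ref{perp}, this space depends only on the ordered set
$L(\cc D)$.

\begin{lem}\label{points}
Points are thick subcategories, and two points with non-zero intersection
are equal. If $\cc D$ has a Serre functor $\nu$, then $\nu p=p$ for every
point $p$.
\end{lem}

\begin{proof}
Thickness follows from (P1). If $u=p\wedge p'\neq0$, then
$p=\lp(u^\perp)=p'$. Serre duality gives $p^\perp=\lp(\nu p)=\nu(\lp
p)=\nu(p^\perp)$. So $p=\lp(p^\perp)$ is fixed by $\nu$ as well.
\end{proof}

Now let $X$ be a projective scheme over a field. The category $\cc
D(\Qcoh X)$ is compactly generated, and its compact objects form the
proper category $\perf(X)$. We put $L(X)=L(\perf(X))$ and denote by $X_0$
the space of closed points of $X$. Every closed subset of $X$ is the
support of a perfect complex, for instance a Koszul complex. If the
support of a perfect complex is a disjoint union of two closed sets, then
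the complex splits accordingly. For $x\in X_0$ we set
   $$p_x=\{F\in\perf(X)\mid\supp F\subseteq\{x\}\}.$$

\begin{lem}\label{px}
Let $x\in X_0$, $0\neq K\in p_x$ and $F\in\perf(X)$. Then
   $$\Hom^*(K,F)=0\iff x\notin\supp F\iff\Hom^*(F,K)=0.$$
Consequently $p_x$ is a point of $L(X)$, and $\bigwedge_{x\in
X_0}p_x^\perp=0$.
\end{lem}

\begin{proof}
The complexes $R\cc Hom(K,F)$ and $R\cc Hom(F,K)$ have support
$\{x\}\cap\supp F$. A complex supported at a closed point vanishes if and
only if its hypercohomology does. This proves the equivalences, and with
them (P2), the first half of (P1) and the last assertion. If the support
of $E$ contains a closed point $x'\neq x$, then $\Hom^*(E,p_{x'})\neq0$,
while $p_{x'}\leq p_x^\perp$. Hence $\lp(p_x^\perp)=p_x$.
\end{proof}

\begin{lem}\label{hyper}
Let $X\subseteq\bb P^r$ and let $H$ be a hypersurface in $\bb P^r$. There
is a perfect complex $G_H$ on $X$, with support $X\cap H$, such that
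   $$\gen{G_H}^\perp=\bigvee_{x\in X_0\setminus H}p_x.$$
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on $X$ of an equation of $H$, and put
$G_H=\bigoplus_{i=0}^rK(i)$. The sheaves $\cc O_X(i)$, $0\leq i\leq r$,
generate $\cc D(\Qcoh X)$. So $\Hom^*(G_H,F)=0$ if and only if $R\cc
Hom(K,F)=0$, that is, if and only if $\supp F$ misses $H$. A closed subset
of $X$ missing $H$ is finite.
\end{proof}

In general $L(X)$ has points other than the $p_x$, such as the points of a
Fourier--Mukai partner. To exclude them we use the Serre functor, as
in~\cite{BO,HO,Ma}. The functor is not part of our data, but by
Lemma~\ref{points} every point of the lattice is automatically invariant
under it.

Let $Y$ be a connected Gorenstein projective scheme over a field. Then
$\perf(Y)$ has the Serre functor $-\otimes\omega_Y[\dim Y]$
(see~\cite{Ball}).

\begin{defs}
A closed point $y\in Y$ is \emph{canonical} if it is an isolated point of
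the support of some object in the thick subcategory generated by the line
bundles $\omega_Y^m$, $m\in\bb Z$.
\end{defs}

\begin{lem}\label{big}
If $\omega_Y$ or $\omega_Y^{-1}$ is ample, then every closed point of $Y$
is canonical. If $Y$ is integral and $\omega_Y$ or $\omega_Y^{-1}$ is big,
then $Y$ has a canonical point.
\end{lem}

\begin{proof}
Let $s$ be a section of $\omega_Y^m$ whose non-vanishing locus $Y_s$ is
affine. A closed point $y\in Y_s$ is cut out in $Y_s$ by functions of the
form $s_1/s^l,\ldots,s_r/s^l$, where the $s_i$ are sections of
$\omega_Y^{ml}$. The Koszul complex of $s_1,\ldots,s_r$ shows that $y$ is
canonical.

In the ample and anti-ample cases such sets $Y_s$ cover $Y$. In the big
case Kodaira's lemma gives $\omega_Y^m\cong\cc O_Y(D+E)$ for some $m\in\bb
Z$, with $D$ a very ample effective divisor and $E$ an effective Cartier
divisor. The complement of $D+E$ is non-empty and affine.
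\end{proof}

\begin{lem}\label{canon}
Let $y$ be a canonical point of $Y$ and let $p$ be a point of $L(Y)$. If
$y\in\supp E$ for some $E\in p$, then $p=p_y$.
\end{lem}

\begin{proof}
Let $K$ be an object which shows that $y$ is canonical. By
Lemma~\ref{points}, $p$ is thick and contains $E\otimes\omega_Y^m$ for all
$m\in\bb Z$. Hence it contains $E\otimes^LK$. The point $y$ is isolated in
the support of this complex, so the complex has a non-zero direct summand
in $p_y$. Thus $p\wedge p_y\neq0$, and Lemma~\ref{points} applies.
\end{proof}

\begin{thm}\label{max}
Suppose that every closed point of $Y$ is canonical. Then
   $$Y_0\longrightarrow\Max L(Y),\qquad y\longmapsto p_y,$$
is a homeomorphism.
\end{thm}

\begin{proof}
The map is clearly injective, and it is surjective by Lemma~\ref{canon}.
By Lemma~\ref{px}, the closed set defined by the compact element $\gen F$
corresponds to $Y_0\cap\supp F$. These are exactly the closed subsets of
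$Y_0$.
\end{proof}

\section{Reconstructing projective varieties}

Let $X$ and $Y$ be projective schemes, possibly over different fields, and
let $\phi\colon L(X)\to L(Y)$ be an isomorphism of ordered sets. Since
$\phi$ preserves compact elements, each $F\in\perf(X)$ has a
\emph{companion} $F'\in\perf(Y)$, meaning that $\phi\gen F=\gen{F'}$.
Every object of $\perf(Y)$ is a companion. Put
\begin{align*}
   U&=\{x\in X_0\mid\phi(p_x)=p_y\text{ for some }y\in Y_0\},\\
   V&=\{y\in Y_0\mid\phi(p_x)=p_y\text{ for some }x\in X_0\},
\end{align*}
and let $f\colon U\to V$ be the bijection given by $\phi(p_x)=p_{f(x)}$.

\begin{prop}\label{open}
The sets $U$ and $V$ are open in $X_0$ and $Y_0$, and $f$ is a
homeomorphism. If $V=Y_0$, then $U=X_0$. If $Y$ is connected and
Gorenstein, then $V$ contains every canonical point of $Y$.
\end{prop}

\begin{proof}
Let $F'$ be a companion of $F$. By Corollary~\ref{perp} and
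Lemma~\ref{px},
\begin{equation}\label{supports}
   x\in\supp F\iff f(x)\in\supp F'\qquad(x\in U).
\end{equation}
All closed sets are supports, so $f$ is a homeomorphism.

Let $y=f(x)$. Choose a hypersurface $H$ not containing $x$, and let $G'$
be a companion of the complex $G_H$ of Lemma~\ref{hyper}. Then
$y\notin\supp G'$ by \eqref{supports}. Let $y'$ be any closed point
outside $\supp G'$. Then $p_{y'}\leq\gen{G'}^\perp$, so
$\phi^{-1}(p_{y'})$ is a point of $L(X)$ contained in $\gen{G_H}^\perp$.
Its objects have finite support, and so it has non-zero intersection with
some $p_{x'}$. By Lemma~\ref{points} it equals $p_{x'}$, whence $y'\in V$.
Thus $V$ is open, and by symmetry so is $U$.

Suppose that $V=Y_0$. If there were a point $x\in X_0\setminus U$, we
would have
   $$p_x\leq\bigwedge_{x'\in U}p_{x'}^\perp
     =\phi^{-1}\Bigl(\bigwedge_{y\in Y_0}p_y^\perp\Bigr)=0,$$
which is absurd.

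Finally, let $y$ be canonical. Since $\bigwedge_{x\in
X_0}\phi(p_x)^\perp=0$, there is $x$ with $p_y\not\leq\phi(p_x)^\perp$. By
Lemma~\ref{px}, some object of the point $\phi(p_x)$ has $y$ in its
support. Hence $\phi(p_x)=p_y$ by Lemma~\ref{canon}.
\end{proof}

The points of a scheme of finite type over a field correspond to the
irreducible closed subsets of its space of closed points. So $f$ extends
to a homeomorphism between open subschemes of $X$ and $Y$. Together with
Lemma~\ref{big} this gives the following.

\begin{cor}\label{homeo}
If $Y$ is connected and Gorenstein with ample or anti-ample canonical
bundle, then $\phi$ induces a homeomorphism $X\to Y$.
\end{cor}

By a variety we mean an integral quasi-projective scheme over an
algebraically closed field. We quote the next theorem from~\cite{KLOS} in
the projective case and from~\cite{CO} in general.

\begin{thm}[Koll\'ar--Lieblich--Olsson--Sawin, Castle--O'Gorman]\label{klos}
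Let $X_1$ and $X_2$ be normal varieties of dimension at least two over
uncountable algebraically closed fields of characteristic zero. Then every
Zariski homeomorphism $X_1\to X_2$ underlies an isomorphism of schemes.
\end{thm}

\begin{thm}[Reconstruction]\label{rec}
Let $X$ and $Y$ be normal projective varieties over uncountable
algebraically closed fields of characteristic zero, with $\dim Y\geq2$.
Let $\phi\colon L(X)\to L(Y)$ be an isomorphism of ordered sets.
\begin{enumerate}
\item If $\phi(p_x)=p_y$ for one pair of closed points $x,y$, then $f$
comes from an isomorphism between dense open subschemes of $X$ and $Y$.
\item The hypothesis of {\rm(1)} holds whenever $Y$ is Gorenstein and has
a canonical point. In particular, it holds if $Y$ is Gorenstein and
$\omega_Y$ or $\omega_Y^{-1}$ is big.
\item If $Y$ is Gorenstein and $\omega_Y$ or $\omega_Y^{-1}$ is ample,
then there is an isomorphism of schemes $f\colon X\to Y$ such that
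$\phi(p_x)=p_{f(x)}$ for all $x\in X_0$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), Proposition~\ref{open} gives a homeomorphism between non-empty
open subschemes of $X$ and $Y$. They are normal varieties of dimension
$\dim Y\geq2$, so Theorem~\ref{klos} applies. By Lemma~\ref{big} and
Proposition~\ref{open}, we have $V\neq\emptyset$ in (2), and $V=Y_0$,
$U=X_0$ in (3).
\end{proof}

Part (2) is not confined to the big case. Let $Y$ be the blow-up of a
point on a smooth projective variety of dimension $n\geq2$ with trivial
canonical bundle, and let $E$ be the exceptional divisor. Then
$\omega_Y=\cc O_Y(Z)$ with $Z=(n-1)E$. The sheaves $\omega_Y^m|_Z$ lie in
the thick subcategory generated by the powers of $\omega_Y$, and
$\omega_Y^{-1}|_Z$ is ample. Koszul complexes on $Z$ show that every
closed point of $E$ is canonical. So $L(Y)$ determines $Y$ birationally.

\begin{rem}\label{sharp}
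The isomorphisms in Theorem~\ref{rec} are isomorphisms of abstract
schemes. One cannot ask for more, because $L(X)$ does not change when $X$
is conjugated by an automorphism of the ground field. The birational map
in (2) need not be an isomorphism, because flops of smooth projective
threefolds induce derived equivalences~\cite{Br}.

Without a hypothesis on $\omega_Y$ even the birational statement fails. An
abelian variety is derived equivalent to its dual~\cite{Mu}. Take an
abelian threefold of Picard number one whose ample generator has type
$(1,1,2)$. The ample generator of the dual has type $(1,2,2)$, so the two
are not birational, even as abstract schemes.

We do not know whether $L(X)$ determines $\perf(X)$ for every smooth
projective $X$ of dimension at least two. Nor do we know whether the
sublattice of thick subcategories suffices in Theorem~\ref{rec}.
\end{rem}

\section{Recovering the dimension}

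For an arbitrary canonical bundle the set $U$ may be empty. The points
$\phi(p_x)$ are nevertheless swept out by algebraic families of complexes
on $Y$, and this is enough to recover the dimension.

In this section $Y$ is a smooth projective variety of dimension $n$ over
an algebraically closed field $k'$, so that $\perf(Y)=\cc D^b(\coh Y)$. A
\emph{family} is an affine $k'$-variety $T$ together with a perfect
complex $\cc E$ on $Y\times T$. Its \emph{members} are the derived fibres
$E_t$, $t\in T_0$. Every perfect complex on $Y$ is represented by a
bounded complex of vector bundles, and vector bundles are parametrized by
countably many Quot schemes. So there are countably many families which
together have every object of $\perf(Y)$ as a member. We shall use
repeatedly that the vanishing of $\Hom^*$ is an open condition in
families.

\begin{lem}[Olander~\cite{Ol1}]\label{ghost}
A composite of $n+1$ morphisms in $\cc D^b(\coh Y)$, each of which is zero
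on cohomology sheaves, is zero.
\end{lem}

The next proof follows the method used for dimension bounds
in~\cite{Op,Ol2}.

\begin{prop}\label{family}
Let $(T,\cc E)$ be a family with non-zero members. Suppose that for each
$t\in T_0$ there are only finitely many $t'\in T_0$ with
$\Hom^*(E_t,E_{t'})\neq0$. Then $\dim T\leq n$.
\end{prop}

\begin{proof}
Put $e=\dim T$; we may assume $e>0$. After shrinking $T$, we may assume
that $T$ is smooth and that the cohomology sheaves of $\cc E$ are flat
over $T$. Fix $t\in T_0$. Let $R=\cc O_{T,t}$, with maximal ideal
$\mathfrak m$, and let $q\colon Y\times T\to Y$ be the projection. For a
bounded complex $M$ of $R$-modules of finite length put
   $$\Psi(M)=q_*(\cc E\otimes^L_{\cc O_T}M)\in\cc D^b(\coh Y).$$
By flatness, $\Psi$ sends the connecting morphism of a short exact
sequence of modules to a morphism which is zero on cohomology sheaves.

By the projection formula, $\Hom^*(E_t,\Psi(M))\cong H^*(K\otimes^L_RM)$
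naturally in $M$. Here $K$ is the localization at $t$ of the complex of
$\cc O(T)$-modules $R\Hom(q^*E_t,\cc E)$. By hypothesis $K$ is a non-zero
perfect complex with cohomology of finite length.

The local cohomology of $R$ is $J[-e]$, where $J=H^e_{\mathfrak m}(R)$ is
the injective hull of $k'$. So the natural morphism $J\to R[e]$ becomes an
isomorphism after tensoring with $K$. By Nakayama's lemma, $K\to
K\otimes^L_Rk'$ is non-zero on the top cohomology. Since $J$ is the union
of its submodules $M$ of finite length, there is one for which the
composite
   $$\xi\colon M\to J\to R[e]\to k'[e]$$
induces a non-zero map on $H^*(K\otimes^L_R-)$. Hence $\Psi(\xi)\neq0$.

The module $k'$ has an injective resolution by finite sums of copies of
$J$. Therefore $\xi\in\Ext^e_R(M,k')$ is represented by a Yoneda extension
of modules of finite length. It follows that $\Psi(\xi)$ is a composite of
$e$ morphisms which are zero on cohomology sheaves. Lemma~\ref{ghost}
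gives $e\leq n$.
\end{proof}

\begin{thm}[Dimension]\label{dim}
Let $X$ be a projective variety over an uncountable algebraically closed
field. If $L(X)\cong L(Y)$, then $\dim X\leq\dim Y$. In particular, smooth
complex projective varieties with isomorphic lattices have the same
dimension.
\end{thm}

\begin{proof}
Let $\phi\colon L(X)\to L(Y)$ be an isomorphism. Call $E\in\perf(Y)$
\emph{pointed} if it is a non-zero object of $\phi(p_x)$ for some $x\in
X_0$. This $x$ is unique, and we denote it by $\pi(E)$. By (P2) we have
$\gen E^\perp=\phi(p_{\pi(E)}^\perp)$. So if $E,E_1$ are pointed and $F'$
is a companion of $F$, then
\begin{equation}\label{pi}
\begin{aligned}
   \Hom^*(E,F')\neq0&\iff\pi(E)\in\supp F,\\
   \Hom^*(E,E_1)\neq0&\iff\pi(E)=\pi(E_1).
\end{aligned}
\end{equation}

The thick subcategories $\phi(p_x)$ are pairwise orthogonal. By
Lemma~\ref{hyper}, an object $E$ is therefore pointed if and only if it is
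indecomposable and $\Hom^*(G'_H,E)=0$ for some hypersurface $H$, where
$G'_H$ is a companion of $G_H$. In a family the second condition is open.
The first is constructible, since after a stratification of the base the
algebras $\End(E_t)$ are the fibres of a finite locally free algebra.
Hence there are countably many families $T_j$ whose members are precisely
the pointed objects. The resulting maps $\pi_j\colon(T_j)_0\to X_0$ are
jointly surjective. By \eqref{pi} they are continuous, and the relation
$\pi_j(t)=\pi_j(t')$ is closed in $T_j\times T_j$.

We can replace these families by countably many others for which the maps
$\pi_j$ are still jointly surjective and have finite fibres. Indeed, the
union of the finite fibres of $\pi_j$ is constructible, and we keep the
strata of an affine stratification of it. An infinite fibre is a closed
subset of positive dimension of the affine variety $T_j$. It therefore
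meets one of the proper closed subsets $\{z=c\}$, where $z$ runs over the
non-constant coordinate functions of $T_j$ and $c$ over a fixed countably
infinite subset of $k'$. We treat the components of these subsets by
induction on dimension. After this replacement, $\dim T_j\leq n$ for all
$j$ by \eqref{pi} and Proposition~\ref{family}.

It remains to prove the following. Let $Z\subseteq X$ be a closed
subvariety such that $Z_0$ is covered by countably many continuous maps
$(T_j)_0\to Z_0$, where the $T_j$ are varieties of dimension at most $e$.
Then $\dim Z\leq e$.

Suppose that $\dim Z>0$, and choose a point in the image of each map. The
ground field of $X$ is uncountable, so some hyperplane misses all these
points. Let $Z'$ be a component of its intersection with $Z$; then $\dim
Z'=\dim Z-1$. The preimage of $Z'$ in each $T_j$ is a proper closed
subset, and these preimages cover $Z'_0$. This is impossible if $e=0$. If
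$e>0$, induction on $e$ gives $\dim Z'\leq e-1$, as required.
\end{proof}

\section{Appendix}

Let $\cc T$ be a compactly generated triangulated category and let $u$ be
a preaisle in its subcategory $\cc D$ of compact objects.
By~\cite[Appendix]{AJS1} there is a t-structure on $\cc T$, said to be
\emph{generated by} $u$, with
   $$\cc T^{\geq1}=\{N\mid\Hom(u,N)=0\},\qquad
     \cc T^{\leq0}=\{M\mid\Hom(M,\cc T^{\geq1})=0\}.$$
The t-structures obtained in this way are called \emph{compactly
generated}, and $\cc T^{\leq0}$ is the \emph{aisle}. We denote the heart
by $\cc H$ and the cohomological functor by $H$. If $u$ is thick, the
truncation functors are exact; this is Bousfield localization. The next
proposition is known (see~\cite{KN,SP}), and we include its short proof.

\begin{prop}\label{factor}
Every morphism from a compact object to an object of $\cc T^{\leq0}$
factors through an object of $u$. In particular $\cc T^{\leq0}\cap\cc
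D=u$, so the lattice of preaisles is isomorphic to the ordered set of
compactly generated t-structures.
\end{prop}

\begin{proof}
Let $M=M_0\in\cc T^{\leq0}$. Given $M_r$, let $U_r\to M_r$ be the
coproduct of all morphisms to $M_r$ from the objects of a skeleton of $u$,
and let $M_{r+1}$ be its cone. The homotopy colimit $M_\infty$ lies in
$\cc T^{\geq1}$, so $M\to M_\infty$ is zero. Hence a morphism $C\to M$
with $C$ compact factors through the fibre $Y_r$ of $M\to M_r$ for some
$r$. We have $Y_0=0$, and there are triangles $Y_r\to Y_{r+1}\to U_r\to
Y_r[1]$.

We show by induction that every morphism from a compact object $C$ to
$Y_{r+1}$ factors through an object of $u$. The composite $C\to U_r$
factors through a finite subsum $F\in u$. Let $C'$ be the fibre of $C\to
F$. Then $C'\to Y_{r+1}$ lifts to $Y_r$, and so factors through some
$W'\in u$. Therefore $C\to Y_{r+1}$ factors through the homotopy pushout
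of $C\leftarrow C'\to W'$. This pushout is an extension of $F$ by $W'$,
and so it lies in $u$.
\end{proof}

\begin{lem}\label{lift}
Let $h\colon M\to M'$ be a non-zero morphism with $M\in\cc T^{\leq0}$ and
$M'\in\cc H$. Then there are $F\in u$ and $t\colon F\to M$ with $ht\neq0$.
\end{lem}

\begin{proof}
Replacing $M'$ by the image of $H(h)$, we may assume that $H(h)$ is an
epimorphism. The fibre $K$ of $h$ then lies in $\cc T^{\leq0}$. Since
$M'\notin\cc T^{\geq1}$, there is a non-zero morphism $s\colon F_0\to M'$
with $F_0\in u$. By Proposition~\ref{factor}, the composite $F_0\to M'\to
K[1]$ factors through $F_1[1]$ for some $F_1\in u$. The fibre $F$ of
$F_0\to F_1[1]$ belongs to $u$, and the composite $F\to F_0\to M'$ lifts
to a morphism $t\colon F\to M$. If $ht$ were zero, then $s$ would factor
through $F_1[1]$. This is impossible, because $\Hom(F_1[1],M')=0$.
\end{proof}

\end{document}
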